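\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Aggregation of Local Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the aggregation of nonlinear estimators of a Gaussian mean in $\R^n$ when the same observation is used to compute and to combine them. Affine estimators can be aggregated with leading constant one at the price $\sigma^2\log M$. We determine the price for estimators that are merely measurable but local: sliding-window denoisers with a receptive field of $r$ sites, or filters that use the entire past and look $r$ steps ahead. Matching the smallest of $M$ realized losses with probability $1-\delta$ costs $\sigma^2r\log(M/\delta)$. This is exact up to numerical constants for $\log^7n\lesssim r\lesssim(n/\log(M/\delta))^{2/3}$, and up to powers of $\log n$ for smaller $r$. Matching the smallest risk costs only $\sigma^2\sqrt r\log M$, up to powers of $\log n$. Thus the two guarantees, which have the same price for affine estimators, are separated by a square. No continuity, boundedness or moment assumption is made on the estimators or on the mean. The upper bounds rest on a new inequality between minimum mean square error and mutual information, and on a substitute for Stein's formula that applies to discontinuous functions.
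\end{abstract}

\section{Introduction}

In the Gaussian Mean Model (GMM), one observes $Y=\mu+\xi$, where $\mu\in\R^n$ is unknown, $\xi\sim\cN(0,\sigma^2I_n)$ and $\sigma$ is known. Given estimators $f_1(Y),\dots,f_M(Y)$, model selection aggregation \cite{Nem00,Tsy03} asks for an estimator $\hat\mu$ that is almost as good as the best of them, whatever $\mu$ is. The request has two standard forms. The first is a sharp oracle inequality \emph{in expectation},
\begin{equation}\label{eq:exp}
\E\|\hat\mu-\mu\|^2\le\min_{j\in[M]}\E\|f_j(Y)-\mu\|^2+\Delta .
\end{equation}
The second is a sharp oracle inequality \emph{in deviation}: with probability at least $1-\delta$,
\begin{equation}\label{eq:dev}
\|\hat\mu-\mu\|^2\le\min_{j\in[M]}\|f_j(Y)-\mu\|^2+\Delta(\delta).
\end{equation}
The smallest possible remainder is called the \emph{price} of aggregation.

For constant $f_j$, the prices are of order $\sigma^2\log M$ and $\sigma^2\log(M/\delta)$. Exponential weights attain the first, and $Q$-aggregation attains both \cite{Rig12,DRZ12}. Constant candidates describe estimators built on a separate sample. But when there is one signal or one image to denoise, a second sample is not available, and the candidates depend on the same noise as the aggregate. Leung and Barron \cite{LB06} overcame this for projections, and Dalalyan and Salmon \cite{DS12} for families of affine estimators, both in expectation. Dai, Rigollet, Xia and Zhang \cite{DRXZ14} proved \eqref{eq:dev} for affine estimators with an additional trace term. Bellec \cite{Bel18} removed that term, and Peng \cite{Pen26} recently treated convex and linear aggregation. For affine estimators of bounded operator norm, reusing the data is therefore free.

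The question behind this line of work is stated at the beginning of \cite{Bel18}: does the dependence between the estimators and the data increase the price? Much less is known outside the affine class. For Lipschitz estimators, Bellec and Zhang \cite{BZ21} analyze selection by Stein's unbiased risk estimate (SURE). Their remainder grows polynomially with $M$ and involves the Jacobians of the candidates, whose contribution can grow with $n$. For discontinuous estimators such as hard thresholding, Stein's formula does not apply. One then resorts to consistent risk estimates \cite{DPF13}, or estimates the risk at a higher noise level \cite{OLT24}. In information theory, universal denoisers and filters compete with nonlinear rules, with a regret that is $o(n)$ or of order $\sqrt n$ \cite{WOSVW05,WOWSM07,SW08}. Logarithmic regret is known against linear filters \cite{GH11}, and Ordentlich \cite{Ord13} studied the combination of two arbitrary denoisers on binary channels.

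Many nonlinear estimators in practical use are \emph{local}. Examples are block and translation-invariant thresholding, median filters, non-local means with a bounded search window, convolutional networks and recursive filters. We show that locality alone is enough for aggregation, and we determine what it costs. If each coordinate of each candidate is an arbitrary function of a surrounding window of $r$ observations, then, up to powers of $\log n$ and for $n$ large enough,
\begin{equation}\label{eq:main}
\Delta\asymp\sigma^2\sqrt r\,\log M,\qquad\qquad\Delta(\delta)\asymp\sigma^2r\log(M/\delta).
\end{equation}
The second rate holds with no logarithmic loss once $r\gtrsim\log^7n$. The same rates hold for filters with unlimited memory and a look-ahead of $r$ steps. In particular, \emph{arbitrary} causal estimators can be aggregated at the classical price times $\log^4n$. For local estimators, the gap between \eqref{eq:exp} and \eqref{eq:dev} is intrinsic to the problem. It is not the defect of one procedure, as it is for exponential weights.

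Section~\ref{sec:local} defines locality and states the upper and lower bounds. Section~\ref{sec:sparse} applies them to sparsity pattern aggregation in nonlinear families. The proofs are in the appendices.

\medskip
\noindent{\sc Notation:} We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm, $y_B$ for the restriction of $y$ to $B\subset[n]$, and $\Lambda_M$ for the simplex of probability vectors on $[M]$. The standard Gaussian measure on $\R^m$ is $\gamma_m$, and its density is $\phi$. Mutual information, in nats, is denoted by $I(\cdot\,;\cdot)$. The letters $c,C$ stand for positive numerical constants whose values may vary. All estimators are Borel functions and $M\ge2$. Finally,
\begin{equation}\label{eq:K}
\ell=\lceil4\log(3n)\rceil,\qquad K_r=\ell^{7/2}\sqrt{r+\ell}.
\end{equation}
Note that $K_1\le C\ell^4$ and $r+K_r\le C(r+\ell^7)$.

\section{Aggregation of local estimators}\label{sec:local}

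Our only assumption concerns which observations each coordinate of a candidate may use.

\begin{condition}\label{cond}
The set $[n]$ is partitioned into \emph{blocks} of cardinality at most $r$. The blocks are divided into $\chi$ \emph{classes}, and each class is totally ordered. For every $j$ and every block $B$, the subvector $f_j(y)_B$ does not depend on $y_{B'}$ for any block $B'$ that lies in the class of $B$ and comes after $B$.
\end{condition}

Thus $f_j(y)_B$ may depend in any way on $y_B$, on the earlier blocks of its class, and on all the other classes. The condition is stable under linear combinations. By rotation invariance of the noise, it may be checked in any fixed orthonormal basis. Here are four examples.
\begin{itemize}
\item \emph{Causal estimators.} If $f_j(y)_i$ depends only on $y_1,\dots,y_i$, then $r=\chi=1$. This covers nonlinear state-space filters, recurrent networks, and wavelet rules in which a coefficient is shrunk according to its value and those of coarser coefficients.
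\item \emph{Fixed-lag smoothers.} If $f_j(y)_i$ depends only on $y_1,\dots,y_{i+r}$, take consecutive blocks of length $r$ and assign them alternately to $\chi=2$ classes.
\item \emph{Sliding windows.} Let the sites form a box of $\mathbb Z^d$, and let each coordinate depend on the observations within sup-distance $\rho$. Take cubes of side $\rho$, classified by the parities of their $d$ indices. Then $r=\rho^d$ and $\chi=2^d$. The rule may vary from site to site.
\item \emph{Sparse dependence.} Suppose that the $i$th coordinates of the candidates depend only on $y_i$ and on a fixed set of at most $k$ other observations. Every subgraph of the dependence graph has a vertex of degree at most $2k$. Greedy coloring then gives $r=1$ and $\chi=2k+1$.
\end{itemize}

\subsection{Sharp oracle inequalities in deviation using $Q$-aggregation}

Write $f_j$ for $f_j(Y)$. The difference of two losses is
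\begin{equation}\label{eq:diff}
\|f_j-\mu\|^2-\|f_k-\mu\|^2=\|f_j-Y\|^2-\|f_k-Y\|^2+2\ip{\xi}{f_j-f_k},
\end{equation}
and only the last term is unobserved. For affine estimators it is estimated by a trace, and for smooth ones by a divergence. The next result provides a replacement that needs no regularity.

\begin{proposition}\label{prop}
There is a numerical constant $C_*\ge1$ with the following property. Set
\[
\tau=C_*\sigma^2\chi\,(r+K_r).
\]
For every $h:\R^n\to\R^n$ that satisfies Condition~\ref{cond}, there is a statistic $T_h:\R^n\to\R$ such that, for all $\mu\in\R^n$ and both signs,
\begin{equation}\label{eq:prop}
\E\exp\Big(\frac{\pm2\big(\ip{\xi}{h(Y)}-T_h(Y)\big)-\frac12\|h(Y)\|^2}{\tau}\Big)\le e .
\end{equation}
\end{proposition}

The map $h\mapsto T_h$ need not be linear, so we obtain estimates of pairwise differences of losses rather than of individual losses. $Q$-aggregation can be adapted to this. Put $T_{jk}=T_{f_j-f_k}(Y)$ for $j<k$, $T_{kj}=-T_{jk}$ and $T_{jj}=0$. Fix a prior $\pi\in\Lambda_M$ with positive entries, and define
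\[
A_{jk}=\|f_j-Y\|^2-\|f_k-Y\|^2+2T_{jk},\qquad c_j=\tau\log(1/\pi_j).
\]
For $\theta\in\Lambda_M$, let $f_\theta=\sum_j\theta_jf_j$ and
\begin{equation}\label{eq:Q}
Q_k(\theta)=\sum_{j=1}^M\theta_j\Big[A_{jk}+c_j-c_k+\tfrac12\|f_j-f_k\|^2-\|f_j-f_\theta\|^2\Big].
\end{equation}
Each $Q_k$ is convex. Let $\hat\theta$ be the minimizer of $\max_kQ_k$ over $\Lambda_M$ with the smallest Euclidean norm, and set $\hat\mu^Q=f_{\hat\theta}$. When $T_{jk}$ has the form $T_j-T_k$, the inequalities $Q_k(\theta)\le0$ are the first-order conditions of the $Q$-aggregation criterion in the form used in \cite{Bel18}.

\begin{theorem}\label{th:dev}
Under Condition~\ref{cond}, for every $\mu\in\R^n$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:thdev}
\|\hat\mu^Q-\mu\|^2\le\min_{j\in[M]}\Big\{\|f_j(Y)-\mu\|^2+2\tau\log\frac1{\pi_j}\Big\}+\tau\log\frac e\delta .
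\end{equation}
Moreover, the difference between the left-hand side and the minimum has expectation at most $\tau$.
\end{theorem}

The aggregate does not depend on $\delta$. With the uniform prior, the remainder is at most $C\sigma^2\chi(r+\log^7(3n))\log(M/\delta)$. It involves neither the size of the candidates nor their degrees of freedom. Since the minimum in \eqref{eq:thdev} is taken after the noise is drawn, $\hat\mu^Q$ also competes with every data-driven rule for selecting one of the candidates.

\subsection{A smaller remainder in expectation}

If the benchmark is the smallest risk, then $r$ can be replaced by $\sqrt r$.

\begin{theorem}\label{th:exp}
Under Condition~\ref{cond}, there exists an estimator $\hat\mu$ such that, for every $\mu\in\R^n$,
\[
\E\|\hat\mu-\mu\|^2\le\min_{j\in[M]}\E\|f_j(Y)-\mu\|^2+C\sigma^2\chi K_r\log M .
\]
\end{theorem}

Both theorems come from Lemma~\ref{lem:key}. It says that in a Gaussian channel of dimension $r$, with any prior, side information reduces the minimum mean square error by at most about $\sqrt r$ times the information it carries about the output. The identity of Guo, Shamai and Verd\'u \cite{GSV05} gives a bound of this type on average over the noise level, whereas we need it at one given level. The closest results are the inequalities that bound empirical Bayes regret by Hellinger distance, due to Jiang and Zhang \cite{JZ09}, Saha and Guntuboyina \cite{SG20}, and Chen and Wu \cite{CW26}. The last of these uses polynomial approximation in the space variable and has better logarithmic factors under tail conditions on the priors. We approximate in the \emph{noise variance} instead. This is what gives the dependence $\sqrt r$ on the dimension, which is optimal by Theorem~\ref{th:low}(ii).

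\subsection{Lower bounds}

Call an estimator \emph{$r$-blockwise} if it acts separately on consecutive blocks of $r$ coordinates. Such estimators satisfy Condition~\ref{cond} with $\chi=1$. They are also fixed-lag smoothers, and they are sliding-window rules when the blocks are arranged as cubes. The following bounds therefore apply to these classes as well.

\begin{theorem}\label{th:low}
There are numerical constants $c,C,\delta_0>0$ such that the following hold for all $r\ge1$ and $M\ge2$.
\begin{itemize}
\item[(i)] If $\delta\le\delta_0$ and $n\ge Cr^{3/2}\log(M/\delta)$, there are $M$ bounded $r$-blockwise estimators such that every estimator $\tilde\mu$ satisfies, for some $\mu$,
\[
\p\Big(\|\tilde\mu-\mu\|^2\ge\min_j\|f_j(Y)-\mu\|^2+c\sigma^2r\log(M/\delta)\Big)>\delta .
\]
\item[(ii)] If $n\ge r\log_2M$, there are $M$ bounded $r$-blockwise estimators such that every estimator $\tilde\mu$ satisfies, for some $\mu$,
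\[
\E\|\tilde\mu-\mu\|^2\ge\min_j\E\|f_j(Y)-\mu\|^2+c\sigma^2\sqrt r\log M .
\]
\end{itemize}
\end{theorem}

The two rates have a common source. Suppose that the mean of a block is drawn from an error-correcting code at its decoding threshold. With probability of order $r^{-1/2}$, the posterior then hesitates between two answers at squared distance of order $\sigma^2r$. An oracle that knows only $\mu$ gains the product $\sigma^2\sqrt r$ per bit of advice. An oracle that also sees the noise can spend its bits on the blocks where hesitation occurs, and it gains $\sigma^2r$ per bit.

Taking the largest $r$ allowed in (i) shows that some structural assumption is necessary. For unrestricted estimators and $n\ge C\log(M/\delta)$, the price in deviation is at least $c\sigma^2n^{2/3}\log^{1/3}(M/\delta)$. So the dependence between the estimators and the data does increase the price in general, by a power of $n$.

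Three limitations should be stated. We do not determine the price in deviation when $r$ exceeds $(n/\log(M/\delta))^{2/3}$, and in particular we do not determine it for unrestricted estimators. The powers of $\log n$ are not optimized. Finally, $T_h$ and the estimator of Theorem~\ref{th:exp} are defined by convex feasibility problems in function spaces, and we make no claim of computational efficiency.

\section{Sparsity pattern aggregation}\label{sec:sparse}

The prior weights in Theorem~\ref{th:dev} allow us to treat continuous families, as is done for least squares estimators in \cite{RT11,DRXZ14}. Let $\{f_\beta:\beta\in[-1,1]^p\}$ satisfy Condition~\ref{cond} with common blocks and classes, and assume that
\begin{equation}\label{eq:lip}
\|f_\beta(y)-f_{\beta'}(y)\|\le\Lambda\max_i|\beta_i-\beta'_i|\qquad\text{for all }y,\beta,\beta'.
\end{equation}
No regularity in $y$ is required. Convolutional networks with clipped inputs and Lipschitz activations are examples, with $\beta$ the vector of weights. Let $|\beta|_0$ be the number of nonzero entries of $\beta$, and put $\lambda=\log\big(4p(1+\Lambda\sqrt n/\sigma)\big)$.

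\begin{corollary}\label{cor:sparse}
There is an estimator $\hat\mu$ such that, for all $\mu$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\|\hat\mu-\mu\|^2\le\inf_{\beta\in[-1,1]^p}\Big\{\|f_\beta(Y)-\mu\|^2+2\tau\lambda|\beta|_0\Big\}+C\tau\log\frac e\delta .
\]
\end{corollary}

The infimum may be attained at a value of $\beta$ that depends on $\mu$ and on $\xi$. One noisy observation is thus enough to compete with a network whose weights were fitted with knowledge of the clean signal.

Now let $f_\beta=\sum_{i\le p}\beta_ig_i$, where the $g_i$ satisfy Condition~\ref{cond} and $\sup_{i,y}\|g_i(y)\|\le B$. Then \eqref{eq:lip} holds with $\Lambda=pB$, and Corollary~\ref{cor:sparse} covers model selection, sparse and linear aggregation with bounded coefficients. The same estimator also performs convex aggregation.

\begin{corollary}\label{cor:convex}
In this setting, on the event of Corollary~\ref{cor:sparse},
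\[
\|\hat\mu-\mu\|^2\le\inf_{\sum_i|\beta_i|\le1}\|f_\beta(Y)-\mu\|^2+3B\sqrt{\tau\lambda}+2\tau\lambda+C\tau\log\frac e\delta .
\]
\end{corollary}

Up to logarithmic factors, these are the classical rates of aggregation with $\sigma^2$ replaced by $\sigma^2\chi r$.

\appendix

\section{Proofs of the main theorems}

By scaling, we take $\sigma=1$ in all proofs except those of the corollaries. Both upper bounds rest on the following lemma, in which $\ell\ge2$ may be any integer and $K_r=\ell^{7/2}\sqrt{r+\ell}$.

\begin{lemma}\label{lem:key}
Let $(J,X)$ have a finitely supported law on $[M]\times\R^r$. Let $Y=X+\xi$, where $\xi\sim\cN(0,I_r)$ is independent of $(J,X)$. Then
\[
\Gamma:=\E\big\|\E[X|Y,J]-\E[X|Y]\big\|^2\le C_0K_r\Big(I(J;Y)+e^{-\ell/2}(1+\log M)\Big),
\]
where $C_0$ is a numerical constant.
\end{lemma}

\begin{proof}
Let $w_j=\p(J=j)$, and discard the indices with $w_j=0$. Let $p_j$ be the density of $Y$ given $J=j$. Put $p=\sum_jw_jp_j$, $\beta_j=p_j/p$, $\psi_j=\log\beta_j$, $\Psi=\psi_J(Y)$ and $I=I(J;Y)=\E\Psi$. Since $\E[X|Y=y,J=j]=y+\nabla\log p_j(y)$, we have $\Gamma=\E\|\nabla\psi_J(Y)\|^2$. The gradients $\nabla\psi_j$ are bounded, because $X$ has finite support.

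For $u\ge0$ we have $\p(\Psi<-u)\le e^{-u}$. Also $\Psi\le\log(1/w_J)$, and $\p(\log(1/w_J)>\log M+u)\le e^{-u}$. Therefore
\begin{equation}\label{eq:psi}
\E\Psi^2\le C(1+\log M)^2,\qquad\E\big[\Psi^2\one\{\Psi<-\ell\}\big]\le C\ell^2e^{-\ell}.
\end{equation}

\emph{Step 1: an analytic function.} Set $a_0=1/(2\sqrt{\ell(r+\ell)})$. For complex $a$ with $|a|\le a_0$, define
\[
L_a=(1-a)^{r/2}e^{a\|\xi\|^2/2},\qquad F(a)=\E[\Psi L_a].
\]
We have $\E|L_a|^\ell=|1-a|^{\ell r/2}(1-\ell\operatorname{Re}a)^{-r/2}$ and $\ell|a|\le1/2$. Use the inequalities $\log|1-a|\le-\operatorname{Re}a+|a|^2/2$ and $-\log(1-x)\le x+x^2$ for $|x|\le1/2$. They give
\begin{equation}\label{eq:L}
(\E|L_a|^\ell)^{1/\ell}\le e^{r\ell|a|^2}\le2 .
\end{equation}
So $F$ is analytic on the disk, and $|F|\le C(1+\log M)$ there. Integration by parts and the identity $\sum_jw_jp_j\nabla\psi_j=0$ give
\begin{equation}\label{eq:der}
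F'(0)=\frac12\sum_jw_j\int\psi_j\,\Delta p_j=-\frac12\sum_jw_j\int p_j\ip{\nabla\log p_j}{\nabla\psi_j}=-\frac\Gamma2 .
\end{equation}

\emph{Step 2: $F$ is small on $[0,a_0]$.} For real $a$ in this interval, $L_a$ is the likelihood ratio that raises the noise variance to $1/(1-a)$. Let $p_j^a$ and $p^a$ be the corresponding densities, and let $\alpha_j=p^a_j/p^a$. Then $\sum_jw_j\alpha_j=\sum_jw_j\beta_j=1$, so
\[
F(a)=\int p^a\sum_jw_j\big(\alpha_j\log\beta_j-\beta_j+1\big).
\]
Gibbs' inequality and the data processing inequality yield
\[
F(a)\le I_a:=\int p^a\sum_jw_j\alpha_j\log\alpha_j\le I .
\]

For a lower bound, let $\eta(x)=(\sqrt x-1)^2$ and $H=\sum_jw_j\eta(\beta_j)$, so that $0\le H\le2$. Where $\beta_j\ge e^{-\ell}$, we apply Lemma~\ref{lem:elem}. Elsewhere we use $\alpha_j\log\beta_j-\beta_j+1\ge-\alpha_j|\psi_j|$. We obtain
\[
-F(a)\le5\ell\int p^a\sum_jw_j\eta(\alpha_j)+5\ell\,\E[H(Y)L_a]+\E\big[|\Psi|\one\{\Psi<-\ell\}L_a\big].
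\]
Since $\eta(x)\le x\log x-x+1$, the first integral is at most $I_a\le I$, and likewise $\E H(Y)\le I$. By H\"older's inequality and \eqref{eq:L},
\[
\E[H(Y)L_a]\le4I^{1-1/\ell}\le4e\,(I+e^{-\ell}).
\]
The last term is at most $C\ell e^{-\ell/2}$, by \eqref{eq:psi}, \eqref{eq:L} and the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:small}
|F(a)|\le C\ell\,(I+e^{-\ell/2}),\qquad0\le a\le a_0 .
\end{equation}

\emph{Step 3: from $F$ to its derivative.} Let $P$ be the Taylor polynomial of $F$ of degree $\ell$ at $0$. Cauchy's estimates give $|F-P|\le C2^{-\ell}(1+\log M)$ on $[0,a_0/2]$. Markov's inequality states that a real polynomial of degree $\ell$ on an interval of length $b$ satisfies $\max|P'|\le(2\ell^2/b)\max|P|$. Together with \eqref{eq:der} and \eqref{eq:small}, it gives
\[
\frac\Gamma2=|P'(0)|\le\frac{4\ell^2}{a_0}\cdot C\ell\Big(I+e^{-\ell/2}(1+\log M)\Big).
\]
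Since $\ell^3/a_0=2K_r$, the lemma follows.
\end{proof}

From now on, $\ell$ is given by \eqref{eq:K}, so that $3e^{-\ell/4}\le1/n$.

\subsection{Proof of Theorem~\ref{th:dev}}

We use Proposition~\ref{prop}, which is proved in Appendix~\ref{app:stein}. Let
\[
V(\theta)=\sum_j\theta_j\|f_j-f_\theta\|^2=\sum_j\theta_j\|f_j\|^2-\|f_\theta\|^2=\frac12\sum_{j,k}\theta_j\theta_k\|f_j-f_k\|^2 .
\]
The function $V$ is concave, so each $Q_k$ is convex. The matrix $(A_{jk}+c_j-c_k)$ is antisymmetric, hence $\sum_k\omega_kQ_k(\omega)=0$ for every $\omega\in\Lambda_M$. By the minimax theorem,
\[
\max_kQ_k(\hat\theta)=\max_{\omega}\min_\theta\sum_k\omega_kQ_k(\theta)\le0 .
\]
The minimizer of least norm is measurable, since it is the limit of the minimizers of $\max_kQ_k+\varepsilon\|\cdot\|^2$ as $\varepsilon\to0$.

Put $R_j=\|f_j-\mu\|^2$ and $Z_{jk}=R_j-R_k-A_{jk}-\frac12\|f_j-f_k\|^2$. By \eqref{eq:diff} and Proposition~\ref{prop}, $\E e^{Z_{jk}/\tau}\le e$ for all $j,k$. Therefore $W=\max_{j,k}(Z_{jk}-c_j-c_k)$ satisfies
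\[
\E e^{W/\tau}\le e\sum_{j,k}\pi_j\pi_k=e .
\]
For every $k$,
\begin{align*}
\|\hat\mu^Q-\mu\|^2&=\sum_j\hat\theta_jR_j-V(\hat\theta)\\
&=R_k+Q_k(\hat\theta)+c_k+\sum_j\hat\theta_j(Z_{jk}-c_j)\le R_k+2c_k+W .
\end{align*}
The Chernoff bound gives $\p(W>\tau\log(e/\delta))\le\delta$, and Jensen's inequality gives $\E W\le\tau$. \qed

\subsection{Proof of Theorem~\ref{th:exp}}

Let $R^*(\mu)=\min_j\E_\mu\|f_j(Y)-\mu\|^2$, and let $j(\mu)$ attain this minimum. Only the means with $R^*(\mu)<\infty$ need to be considered. We first bound the regret on average over a finitely supported prior on these means. Let $X$ be drawn from such a prior, and set $J=j(X)$ and $Y=X+\xi$.

Fix a class, with blocks $B_1<\dots<B_m$. Let $U_0$ be the vector of observations outside the class, and let $U_i=(U_0,Y_{B_1},\dots,Y_{B_i})$. Define $g(Y)_{B_i}=\E[X_{B_i}|U_i]$. By Condition~\ref{cond}, $f_J(Y)_{B_i}$ is a function of $(J,U_i)$. Hence
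\[
\E\|g(Y)_{B_i}-X_{B_i}\|^2-\E\|f_J(Y)_{B_i}-X_{B_i}\|^2\le\E\big\|\E[X_{B_i}|U_i,J]-\E[X_{B_i}|U_i]\big\|^2 .
\]
The noise $\xi_{B_i}$ is independent of $(J,X,U_{i-1})$, so Lemma~\ref{lem:key} applies conditionally on $U_{i-1}$. It bounds the right-hand side by
\[
C_0K_r\Big(I(J;Y_{B_i}|U_{i-1})+e^{-\ell/2}(1+\log M)\Big).
\]
By the chain rule, the information terms of one class sum to at most $\log M$. There are $\chi$ classes and at most $n$ blocks, and $ne^{-\ell/2}\le1$. Defining $g$ in this way on every class, we obtain a bounded estimator with
\[
\E\|g(Y)-X\|^2\le\E R^*(X)+\Delta,\qquad\Delta=C\chi K_r\log M .
\]

Now fix $\mu_0$ with $R^*(\mu_0)<\infty$. On the Hilbert space $L^2(\cN(\mu_0,I_n);\R^n)$, consider the functions
\[
F_\mu(g)=\E_\mu\|g(Y)-\mu\|^2-R^*(\mu)-\Delta .
\]
They are convex and bounded below, and they are lower semicontinuous by Fatou's lemma. The sublevel sets of $F_{\mu_0}$ are bounded. Lemma~\ref{lem:minimax} provides one $g$ with $F_\mu(g)\le0$ for all $\mu$. \qed

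\subsection{Proof of Theorem~\ref{th:low}}

We use the prior on $\R^r$ given by Lemma~\ref{lem:code}, together with the objects $\cT,x(\cdot),m'(\cdot)$ and the constant $c_1$ defined there. Let $m(y)$ be the posterior mean. The blocks of the mean $X$ are drawn independently from this prior. On unused coordinates, the mean and all candidates are zero. It suffices to prove the bounds on average over $X$. Candidates are repeated if we construct fewer than $M$.

\emph{Proof of (i).} Let $N=\max(2,\lceil\sqrt r/c_1\rceil)$. Shrink $\cT$ so that it has probability exactly $1/N$, and call a block $b$ \emph{tied} if $Y_b\in\cT$. Use $L$ groups of $N$ blocks each. A group is \emph{good} if it contains exactly one tied block. The groups are good independently, each with probability $(1-1/N)^{N-1}\ge1/e$.

For $\omega\in\{0,+,-\}^L$, define an $r$-blockwise estimator $f^\omega$ as follows. On a block $b$ of group $i$, it equals $x(Y_b)$ if $b$ is tied and $\omega_i=+$. It equals $m'(Y_b)$ if $b$ is tied and $\omega_i=-$. Otherwise it equals $m(Y_b)$.

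Next define a random index $\omega^*$. If group $i$ is not good, let $\omega_i^*=0$. If it is good and $b$ is its tied block, let $\omega_i^*=+$ when $X_b=x(Y_b)$, and $\omega^*_i=-$ otherwise. Given $Y$, the signs of the good groups are independent, and each takes either value with probability at least $1/4$.

Given $(Y,\omega^*)$, the blocks of $X$ are independent and have norm at most $4\sqrt r$. Thus $X$ has conditional mean $f^{\omega^*}$ and conditional covariance at most $16rI_n$. Put $d=\tilde\mu-f^{\omega^*}$. Then
\[
\|\tilde\mu-X\|^2-\|f^{\omega^*}-X\|^2=\|d\|^2-2\ip{d}{X-f^{\omega^*}},
\]
and Cantelli's inequality gives
\begin{equation}\label{eq:cant}
\p\Big(\|\tilde\mu-X\|^2-\|f^{\omega^*}-X\|^2\ge\tfrac12\|d\|^2\ \Big|\ Y,\omega^*\Big)\ge\frac{\|d\|^2}{\|d\|^2+256r}.
\end{equation}

Suppose first that $M\ge1/\delta$. Take $L=\lfloor\log_3M\rfloor$ and use all the $f^\omega$. On a tied block, at least one of $x(Y_b)$ and $m'(Y_b)$ is at squared distance at least $c_1r/4$ from $\tilde\mu_b$. So the number of good groups that contribute at least $c_1r/4$ to $\|d\|^2$ has expectation at least $L/(4e)$. This number is at most $L$, hence it is at least $L/(8e)$ with probability at least $1/(8e)$. By \eqref{eq:cant}, the regret is at least $crL$ with probability at least a numerical constant. That constant exceeds $\delta$ if $\delta_0$ is small.

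Suppose now that $M<1/\delta$. Use only the two candidates $f^{(+,\dots,+)}$ and $f^{(-,\dots,-)}$. With probability at least $e^{-L}$, all groups are good. In that case the two candidates are at squared distance at least $c_1rL$, so one of them is at squared distance at least $c_1rL/4$ from $\tilde\mu$. Given $Y$, its index equals $\omega^*$ with probability at least $4^{-L}$. By \eqref{eq:cant}, the regret is at least $c_1rL/8$ with probability at least $c(4e)^{-L}$. For $\delta_0$ small, we can choose an integer $L\ge1$ of order $\log(1/\delta)$ such that this probability exceeds $\delta$.

In both cases $L$ is of order $\log(M/\delta)$, and we have used $LNr\le Cr^{3/2}\log(M/\delta)$ coordinates.

\emph{Proof of (ii).} Consider first one block. Give each point $x$ in the support of the prior a label $\varepsilon(x)=\pm1$. Set $J=\varepsilon(X)$ and $m_j(y)=\E[X|Y=y,J=j]$, and let $q_x(y)$ be the posterior weight of $x$. By the Cauchy--Schwarz inequality,
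\[
\E\big[\|m_J(Y)-m(Y)\|^2\,\big|\,Y=y\big]\ge\Big\|\sum_xq_x(y)\varepsilon(x)\big(x-m(y)\big)\Big\|^2 .
\]
Averaged over independent uniform labels, the right-hand side equals $\sum_xq_x(y)^2\|x-m(y)\|^2$. For $y\in\cT$ and $q=q_{x(y)}(y)$, the term $x=x(y)$ alone is
\[
q^2(1-q)^2\|x(y)-m'(y)\|^2\ge cr .
\]
Since $\cT$ has probability at least $c_1/\sqrt r$, some labeling satisfies
\[
\E\|m(Y)-X\|^2-\E\|m_J(Y)-X\|^2=\E\|m_J(Y)-m(Y)\|^2\ge c\sqrt r .
\]
Now use $L=\lfloor\log_2M\rfloor$ blocks, and the $2^L$ candidates that apply $m_{+1}$ or $m_{-1}$ on each block. Every estimator has Bayes risk at least $L\,\E\|m(Y)-X\|^2$. The candidate indexed by the labels of the blocks of $X$ has Bayes risk smaller than this by at least $cL\sqrt r$. \qed

\subsection{Proofs of the corollaries}

Let $\varepsilon=\min(1,\sigma/(\Lambda\sqrt n))$. Apply Theorem~\ref{th:dev} to the identity estimator together with the $f_{\beta'}$ for $\beta'\in(\varepsilon\mathbb Z\cap[-1,1])^p$. At most $(2p/\varepsilon)^k$ of these grid points have exactly $k$ nonzero entries. We may therefore give weight $1/2$ to the identity and weight at least $\frac14(4p/\varepsilon)^{-k}$ to each such point.

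With probability at least $1-\delta$, the inequality \eqref{eq:thdev} holds with $\delta/2$ in place of $\delta$, and also $\|\xi\|\le\sigma(\sqrt n+\sqrt{2\log(2/\delta)})$. Fix $\beta$. If $\|f_\beta(Y)-\mu\|\ge\|\xi\|$, compare $\hat\mu$ with the identity. Otherwise, round $\beta$ toward zero to a grid point $\beta'$. Then $|\beta'|_0\le|\beta|_0$ and
\[
\|f_{\beta'}(Y)-\mu\|^2-\|f_\beta(Y)-\mu\|^2\le2\Lambda\varepsilon\|\xi\|+\Lambda^2\varepsilon^2\le C\sigma^2\log(e/\delta).
\]
This proves Corollary~\ref{cor:sparse}.

For Corollary~\ref{cor:convex}, we use Maurey's argument with $Y$ fixed. Let $\sum_i|\beta_i|\le1$. Average $k$ independent vectors, each equal to $\operatorname{sign}(\beta_i)g_i(Y)$ with probability $|\beta_i|$ and to $0$ with the remaining probability. The expected loss of the average exceeds the loss of $f_\beta(Y)$ by at most $B^2/k$. Some realization is therefore at least this good, and it has the form $f_{\beta'}(Y)$ with $\beta'\in[-1,1]^p$ and $|\beta'|_0\le k$. Take $k=\lceil B/\sqrt{\tau\lambda}\rceil$. \qed

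\section{A substitute for Stein's formula}\label{app:stein}

We construct the statistic $T_h$ block by block, by convex duality. The dual quantity is a perturbed Hellinger affinity, as in the construction of tests between convex hypotheses in \cite{GJN15}. Throughout this appendix,
\[
D=C_2(r+K_r),
\]
where $C_2$ is a sufficiently large numerical constant. Since $D$ increases with $r$, the lemmas remain valid with the same $D$ in every dimension smaller than $r$.

\subsection{A bound on perturbed affinities}

Let $p$ be the density of $Y=X+\xi$, where $X$ has finite support in $\R^r$. Define
\[
\mathcal M_p(y,v)=\E\big[e^{\ip{\xi}{v}}\,\big|\,Y=y\big].
\]

\begin{lemma}\label{lem:aff}
For any two such densities $p,q$ and any Borel map $v:\R^r\to\R^r$,
\[
\int\sqrt{p(y)q(y)\,\mathcal M_p(y,v(y))\,\mathcal M_q(y,-v(y))}\;e^{-D\|v(y)\|^2}\,dy\le1+\frac1n .
\]
\end{lemma}

\begin{proof}
Let $G_p(y)=\log\E[e^{\|\xi\|^2/4}|Y=y]$, which is nonnegative and satisfies $\int pe^{G_p}=2^{r/2}$. Define $G_q$ in the same way. Put $g=2r+\ell$ and $S=\{G_p\le g\}\cap\{G_q\le g\}$.

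\emph{Outside $S$.} We have $\pm\ip\xi v\le\|\xi\|^2/8+2\|v\|^2$, so Jensen's inequality gives $\mathcal M_p(y,\pm v)\le e^{2\|v\|^2+G_p/2}$, and similarly for $q$. The integrand is thus at most $\sqrt{pq}\,e^{(G_p+G_q)/4}$. Its integral over $\{G_p>g\}$ is at most
\[
\Big(\int_{G_p>g}pe^{G_p/2}\Big)^{1/2}\Big(\int qe^{G_q/2}\Big)^{1/2}\le\big(2^{r/2}e^{-g/2}\,2^{r/4}\big)^{1/2}\le e^{-\ell/4}.
\]
By symmetry, the complement of $S$ contributes at most $2e^{-\ell/4}$.

\emph{On $S$.} Let $u_p(y)=\E[\xi|Y=y]$. Jensen's inequality gives $\|u_p\|^2\le4g$ and $\E[e^{\|\xi\|^2/(4g)}|Y=y]\le e$. A real random variable $W$ with $\E e^{W^2/b^2}\le e$ satisfies $\E e^{W-\E W}\le e^{Cb^2}$ \cite[Sections~2.5--2.6]{Ver18}. Consequently,
\[
\log\mathcal M_p(y,v)\le\ip{u_p}{v}+Cg\|v\|^2 ,
\]
and the same holds for $q$. Write $u=u_p-u_q$, so that $\|u\|^2\le16g$. For $C_2$ large, the integrand is at most
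\[
\sqrt{pq}\,\exp\Big(\frac{\ip uv}2-\frac D2\|v\|^2\Big)\le\sqrt{pq}\,e^{\|u\|^2/(8D)}\le\sqrt{pq}\Big(1+\frac{\|u\|^2}{4D}\Big).
\]

Let $H^2=\int(\sqrt p-\sqrt q)^2$, so that $\int\sqrt{pq}=1-H^2/2$. Apply Lemma~\ref{lem:key} with $J$ uniform on two values, and with $p$ and $q$ as the two conditional densities. In that case
\[
\Gamma=\int\frac{pq}{2(p+q)}\|u\|^2,\qquad I(J;Y)\le\int\frac{(p-q)^2}{2(p+q)}\le H^2 ,
\]
where we have bounded the Kullback--Leibler divergence by the $\chi^2$ divergence. Hence $\Gamma\le C_0K_r(H^2+2e^{-\ell/2})$. Next,
\[
\sqrt{pq}=\frac{2pq}{p+q}+\frac{\sqrt{pq}}{p+q}(\sqrt p-\sqrt q)^2\le\frac{2pq}{p+q}+\frac12(\sqrt p-\sqrt q)^2 ,
\]
so $\int_S\sqrt{pq}\,\|u\|^2\le4\Gamma+8gH^2$. The integral in the lemma is therefore at most
\[
1-\frac{H^2}2+\frac{C_0K_r(H^2+2e^{-\ell/2})+2gH^2}{D}+2e^{-\ell/4}.
\]
If $C_2$ is large, then $D\ge2(C_0K_r+2g)$. The terms in $H^2$ then have a nonpositive sum, and what remains is at most $1+3e^{-\ell/4}\le1+1/n$.
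\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

We first treat a single block. The variable $z$ stands for the other observations on which the block may depend.

\begin{lemma}\label{lem:block}
For every Borel map $v:\R^r\times\R^m\to\R^r$, there is a Borel function $s:\R^r\times\R^m\to\R$ with the following property. For each $\mu\in\R^r$ and both signs, for almost every $z$,
\begin{equation}\label{eq:block}
\int\phi(y-\mu)\exp\Big(\pm\big(\ip{y-\mu}{v(y,z)}-s(y,z)\big)-D\|v(y,z)\|^2\Big)dy\le1+\frac1n .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\exp(-\frac12|\ip yv|-\frac D2\|v\|^2)$, and parametrize $s=u/\kappa$ with $u\in L^2(\gamma_{r+m})$. Consider the indices $\alpha=(\mu,\pm,E)$, where $E\subset\R^m$ is a Borel set with $\gamma_m(E)>0$. Let $\Phi_\alpha(u)$ be the $\gamma_m$-average over $z\in E$ of the left-hand side of \eqref{eq:block}. It suffices to find $u$ such that $\Phi_\alpha(u)\le1+1/n$ for all $\alpha$.

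We apply Lemma~\ref{lem:minimax} to the functions $\Phi_\alpha-1-1/n$. They are convex and bounded below, and they are lower semicontinuous by Fatou's lemma. Take $\mathcal A_0=\{(0,+,\R^m),(0,-,\R^m)\}$. Since $s^2\le e^{|s|}$,
\begin{equation}\label{eq:anchor}
\int u^2\,d\gamma_{r+m}\le\int\kappa^2e^{|s|}\,d\gamma_{r+m}\le\sum_{\alpha\in\mathcal A_0}\Phi_\alpha(u),
\end{equation}
which gives the boundedness that the lemma requires.

Now take positive weights $\lambda_\alpha$, summing to one, on a finite set that contains $\mathcal A_0$. Grouping the terms by sign gives
\[
\sum_\alpha\lambda_\alpha\Phi_\alpha(u)=\iint\Big[a_+(z)\,p_z(y)\mathcal M_{p_z}(y,v)\,e^{-s}+a_-(z)\,q_z(y)\mathcal M_{q_z}(y,-v)\,e^{s}\Big]e^{-D\|v\|^2}dy\,\gamma_m(dz).
\]
Here $p_z$ and $q_z$ are finite Gaussian mixtures, $a_\pm>0$, and $\int(a_++a_-)\,d\gamma_m=1$. Choose $s(y,z)$ to make the two terms in the bracket equal. By Lemma~\ref{lem:aff}, the sum is then at most
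\[
(1+1/n)\int2\sqrt{a_+a_-}\,d\gamma_m\le1+1/n .
\]
The corresponding $u$ lies in $L^2(\gamma_{r+m})$ by \eqref{eq:anchor}. This verifies the hypothesis of Lemma~\ref{lem:minimax}.
\end{proof}

Let $h$ satisfy Condition~\ref{cond}, and set $v=h/(4D)$. For a block $B$, let $z_B$ consist of the observations outside the class of $B$ and in the earlier blocks of that class. Then $v_B$ is a function of $(Y_B,z_B)$. Let $s_B$ be given by Lemma~\ref{lem:block}. Fix a sign, and put
\[
W_B=\pm\big(\ip{\xi_B}{v_B}-s_B(Y_B,z_B)\big)-D\|v_B\|^2 .
\]
The vector $z_B$ has a density and is independent of $\xi_B$. Hence $\E[e^{W_B}|z_B]\le1+1/n$ almost surely. If $B'$ precedes $B$ in the same class, then $W_{B'}$ is a function of $z_B$. Conditioning successively, starting from the last block, we find for each class that
\[
\E\exp\Big(\sum_{B\text{ in the class}}W_B\Big)\le(1+1/n)^n\le e .
\]
We combine the classes by H\"older's inequality, as in \cite{Jan04}, and get $\E\exp(\chi^{-1}\sum_BW_B)\le e$. Finally, set $T_h=4D\sum_Bs_B$. Then
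\[
\sum_BW_B=\frac{\pm2(\ip\xi h-T_h)-\frac12\|h\|^2}{8D},
\]
so \eqref{eq:prop} holds with $\tau=8\chi D$. \qed

\section{Technical lemmas}

\subsection{An elementary inequality}

\begin{lemma}\label{lem:elem}
Let $\eta(x)=(\sqrt x-1)^2$ and $\ell\ge2$. For $\alpha\ge0$ and $\beta\ge e^{-\ell}$,
\[
\alpha\log\beta-\beta+1\ge-5\ell\big(\eta(\alpha)+\eta(\beta)\big).
\]
\end{lemma}

\begin{proof}
Write $a=\sqrt\alpha$ and $b=\sqrt\beta$. If $b\ge1$, use $\log b\ge1-1/b$ and $a^2/b\ge2a-b$. The left-hand side is then at least
\[
(b-1)\big(4(a-1)-3(b-1)\big)\ge-2\eta(\alpha)-5\eta(\beta).
\]
If $b<1$, let $u=1-b$ and $x=-\log\beta=2\sum_{k\ge1}u^k/k$, so that $x\le\ell$. The series shows that $x-2u\le ux$. Hence $x\le2\ell u$ and $x-2u\le2\ell u^2$. Moreover,
\[
(\alpha-1)x=\big(\eta(\alpha)+2(a-1)\big)x\le\ell\eta(\alpha)+4\ell u|a-1|\le3\ell\eta(\alpha)+2\ell u^2 .
\]
The left-hand side of the lemma equals $-(\alpha-1)x-(x-2u)-u^2$, and $u^2=\eta(\beta)$. The claim follows.
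\end{proof}

\subsection{A minimax lemma}

The following form of the minimax theorem is standard. We include the proof because the functions may take the value $+\infty$.

\begin{lemma}\label{lem:minimax}
Let $(F_\alpha)_{\alpha\in\mathcal A}$ be convex lower semicontinuous functions from a Hilbert space to $\R\cup\{+\infty\}$, each bounded below. Let $\mathcal A_0\subset\mathcal A$ be a finite set such that $\{u:F_\alpha(u)\le1\text{ for all }\alpha\in\mathcal A_0\}$ is bounded. Suppose that for every finite $\mathcal A'\supset\mathcal A_0$ and all positive weights $(\lambda_\alpha)_{\alpha\in\mathcal A'}$ summing to one, some $u$ satisfies $\sum_\alpha\lambda_\alpha F_\alpha(u)\le0$. Then some $u$ satisfies $F_\alpha(u)\le0$ for all $\alpha\in\mathcal A$.
\end{lemma}

\begin{proof}
Fix $\mathcal A'$ and $\varepsilon\in(0,1]$. Let $\mathcal C$ be the set of $t\in\R^{\mathcal A'}$ for which some $u$ satisfies $F_\alpha(u)\le t_\alpha$ for all $\alpha\in\mathcal A'$. This set is nonempty, convex, upward closed and bounded below. If $(\varepsilon,\dots,\varepsilon)\notin\mathcal C$, separation gives a probability vector $\lambda$ with $\ip\lambda t\ge\varepsilon$ on $\mathcal C$. Because $\mathcal C$ is bounded below, we can perturb $\lambda$ into a positive probability vector with $\ip\lambda t\ge\varepsilon/2$ on $\mathcal C$. This contradicts the hypothesis.

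So the sets $\{u:F_\alpha(u)\le\varepsilon\text{ for all }\alpha\in\mathcal A'\}$ are nonempty. They are closed, convex and bounded, hence weakly compact, and they have the finite intersection property as $\mathcal A'$ and $\varepsilon$ vary. Any point in their intersection has the required property.
\end{proof}

\subsection{A prior with an undecided posterior}

Gaussian isoperimetry was applied to the decoding threshold of a code by Tillich and Z\'emor \cite{TZ04}. We use it to show that the posterior is undecided with probability at least of order $r^{-1/2}$.

\begin{lemma}\label{lem:code}
There is a numerical constant $c_1>0$ with the following property. For each $r\ge1$ there are a finitely supported prior on the ball of radius $4\sqrt r$ in $\R^r$, a Borel set $\cT\subset\R^r$ and a Borel map $x(\cdot)$ on $\cT$ such that, for $Y=X+\xi$:
\begin{itemize}
\item[(a)] $\p(Y\in\cT)\ge c_1/\sqrt r$;
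\item[(b)] for $y\in\cT$, $\ \p(X=x(y)|Y=y)\in[1/4,1/2]$;
\item[(c)] for $y\in\cT$, the vector $m'(y)=\E[X|Y=y,X\ne x(y)]$ satisfies $\|x(y)-m'(y)\|^2\ge c_1r$.
\end{itemize}
\end{lemma}

\begin{proof}
For bounded $r$, the uniform prior on two opposite unit vectors has these properties. Let $r$ be large. By the Gilbert--Varshamov bound, there is a binary linear code of length $r$ with minimum distance at least $r/4$ and at least $2^{r/6}$ words. Embed it in $\{-a,a\}^r$, and let $X$ be uniform on the image. Distinct points of the image are at squared distance at least $a^2r$.

When $X=x$, the posterior weight of $x$ is $1/(1+e^{S_a(\xi)})$, where
\[
S_a(\xi)=\log\sum_{x'\ne x}\exp\Big(\ip{\xi}{x'-x}-\tfrac12\|x'-x\|^2\Big)
\]
and the sum runs over the other codewords. By linearity of the code, the law of $S_a(\xi)$ does not depend on $x$.

We have $S_0>0$. For $a>0$, the function $S_a$ is real analytic and nonconstant, so $\p(S_a=0)=0$. Hence $a\mapsto\p(S_a\le0)$ is continuous and vanishes at $a=0$. Moreover,
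\[
\p(S_4>0)\le\E e^{S_4/2}\le\sum_{x'\ne x}e^{-\|x'-x\|^2/8}\le2^re^{-2r}<\tfrac12 .
\]
We can therefore fix $a\in(0,4)$ with $\p(S_a\le0)=1/2$. The posterior mode then equals $X$ with probability at least $1/2$. Fano's inequality and the bound $I(X;Y)\le a^2r/2$ give $a^2\ge(\log2)/6-(2\log2)/r\ge1/10$.

The function $S_a$ is $8\sqrt r$-Lipschitz. By the Gaussian isoperimetric inequality,
\[
\p(0<S_a\le1)\ge\gamma_1\big([0,1/(8\sqrt r)]\big)\ge c/\sqrt r .
\]
On this event, the true codeword has posterior weight in $[1/4,1/2]$. Let $\cT$ be the set of $y$ for which some codeword has posterior weight in this interval, and let $x(y)$ be the first such codeword in a fixed order. This gives (a) and (b).

All codewords have norm $a\sqrt r$. So $\ip{x-x'}{x}=\frac12\|x-x'\|^2\ge a^2r/2$ whenever $x'\ne x$. Averaging over $x'$ gives $\|x(y)-m'(y)\|\ge a\sqrt r/2$, which is (c).
\end{proof}

\end{document}
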